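\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ox}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A residue state and Powers averaging\\ for $C^*$-simple discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

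\begin{document}

\maketitle

\begin{abstract}
The reduced $C^*$-algebra of an arbitrary compact quantum group is shown to be simple if and only if the adjoint action of the dual averages every element to a scalar, and every nonzero positive element to a nonzero scalar. In the Kac case this says that $C^*$-simplicity is equivalent to the Powers averaging property, which extends the theorem of Haagerup and Kennedy from discrete groups to all unimodular discrete quantum groups. The noncommutativity of the Furstenberg boundary is handled by a residue state, built from the inverse of the modular operator and cutoffs to Peter-Weyl blocks.
\end{abstract}

\section{Introduction}

This paper examines the simplicity of the reduced $C^*$-algebra $A$ of a compact quantum group $G$ by means of modular theory. We prove that simplicity can always be certified by an averaging argument. No assumption of exactness or unimodularity is made on the discrete dual $\hG$.

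Powers \cite{P} proved that the reduced $C^*$-algebra of a free group is simple by showing that the canonical trace of any element is a norm limit of convex combinations of its conjugates. Forty years later, Kalantar and Kennedy \cite{KK} characterised the $C^*$-simple groups as those acting freely on their Furstenberg boundary, see also \cite{BKKO}. Building on this, Haagerup \cite{H} and Kennedy \cite{K} showed that every $C^*$-simple group has the averaging property of Powers.

For quantum groups, averaging arguments were used by Banica \cite{B} and by Vaes and Vergnioux \cite{VV}. The Furstenberg boundary of a discrete quantum group was constructed by Kalantar, Kasprzak, Skalski and Vergnioux \cite{KKSV}, and studied further in \cite{HHN,AK,DR}. Anderson-Sackaney and Vergnioux \cite{AV} formulated the Powers averaging property in this setting, proved that it implies $C^*$-simplicity, and verified it for the free unitary quantum groups. To our knowledge the converse has remained open, even in the unimodular case. The classical proof works with stabilisers of boundary points, whereas the quantum boundary is in general a noncommutative $C^*$-algebra.

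Our point of departure is the residue functional that Kr\"ahmer, Rennie and Senior \cite{KRS} defined for $SU_q(2)$. They weight the operator trace by the \emph{inverse} of the modular operator $\Delta_h$ of the Haar state, cut it down by projections, and extract the leading term at infinity. The result vanishes on $c^*c$, and so sees only the classical points of $SU_q(2)$. A general $G$ has no Dirac operator, so we replace the pole of a zeta function by a limit over Peter-Weyl blocks,
\[
\tau(x)=\lim_{\gamma}\ d_\gamma^{-2}\,\Tr(p_\gamma\Delta_h^{-1}x).
\]
For $SU_q(2)$, with the spin tending to infinity, the estimates in \cite[Lemma 6.2]{KRS} show that this is the Haar state of the maximal torus. We find that for every $G$ the limit is supported on the Furstenberg boundary. The inverse weight is also what allows one averaging operator to serve for both the left and the right adjoint action, see \eqref{eq:sym}. These two facts take the place of the pointwise arguments for groups.

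For $a\in A$, let $K(a)$ be the norm closure of the set of all elements
\begin{equation}\label{eq:avg}
\sum_{i,j,k}f(e_{jk})\,u_{ij}^*\,a\,u_{ik},
\end{equation}
where $u$ is a finite-dimensional unitary representation of $G$ and $f$ is a state on its matrix algebra. When $\hG$ is a group, $K(a)$ is the closed convex hull of the conjugates of $a$. Our main result, Theorem \ref{thm:main}, states that $A$ is simple if and only if every $K(a)$ contains a scalar, which can be chosen nonzero when $a$ is positive and nonzero. In that case $\tau(a)1\in K(a)$ for all $a$. If $G$ is of Kac type then $\tau$ is the Haar state $h$, so $A$ is simple if and only if $h(a)1\in K(a)$ for all $a$. Outside the Kac case we do not determine whether $h(a)$ is always one of the scalars in $K(a)$.

The paper is arranged as follows. Section \ref{sec:back} fixes notation and describes the GNS representation and its modular theory. Section \ref{sec:bdry} recalls the boundary and introduces central vectors, which replace fixed point sets. Section \ref{sec:est} collects the analytic estimates. They are used in Section \ref{sec:rep} to construct a representation of $A$ that plays the role of the quasi-regular representation attached to a boundary point. In Section \ref{sec:res} we define the residue state and prove the main theorem.

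\section{Background on compact quantum groups}
\label{sec:back}

We refer to \cite{NT} for the general theory. Let $\A$ be the Hopf $*$-algebra of $G$, with coproduct $\Delta$ and Haar state $h$, and let $A$ be its completion on the GNS space $\cH_h$. Inner products are linear in the second variable, and ucp stands for unital completely positive.

By a representation of $G$ we mean a finite-dimensional unitary representation $u=(u_{ij})\in B(H_u)\ox\A$, and $u\ox v=u_{13}v_{23}$. Woronowicz's positive operators $\rho_u\in B(H_u)$ are compatible with intertwiners and satisfy $\rho_{u\ox v}=\rho_u\ox\rho_v$. We put $d_u=\Tr\,\rho_u=\Tr\,\rho_u^{-1}$. We always use orthonormal bases of eigenvectors of $\rho_u$, with eigenvalues $\rho_i$. The conjugate representation is
\[
\bar u_{ij}:=\rho_i^{1/2}\rho_j^{-1/2}u_{ij}^*.
\]
It has eigenvalues $\rho_i^{-1}$, so that $\bar{\bar u}=u$, and its unitarity reads
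\begin{equation}\label{eq:conj}
\sum_k\rho_k^{-1}u_{ik}^*u_{jk}=\delta_{ij}\rho_i^{-1},\qquad
\sum_k\rho_k\,u_{ki}u_{kj}^*=\delta_{ij}\rho_i.
\end{equation}
For irreducible $u$ we have $h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\rho_i^{-1}/d_u$. The quantum group is of Kac type, or $\hG$ is unimodular, if $h$ is a trace; equivalently, all $\rho_u$ are equal to $1$.

A \emph{$\hG$-algebra} is a unital $C^*$-algebra $D$ with unital $*$-homomorphisms $\alpha_u\colon D\to B(H_u)\ox D$ which are natural in $u$ and satisfy
\[
\alpha_{1}=\id,\qquad \alpha_{u\ox v}=(\id\ox\alpha_v)\alpha_u.
\]
A map is \emph{equivariant} if it commutes with all $\alpha_u$. Any algebra in which $\A$ is represented carries the \emph{adjoint action} $\alpha_u(x)=u^*(1\ox x)u$. Another example is
\[
N:=\ell^\infty(\hG)=\prod_{\beta}B(H_\beta),\qquad \alpha_u(y)_\beta=y_{u\ox\beta}.
\]
Here $\beta$ runs through the irreducible representations, and $y\in N$ is extended naturally to an operator $y_u$ for each $u$. We write $N_c$ for the finitely supported elements, and $\Tr$ for the sum of the matrix traces.

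Following Izumi \cite{I}, a state $\theta$ on a $\hG$-algebra $D$ gives an equivariant ucp map
\[
\Theta_\theta\colon D\to N,\qquad \Theta_\theta(x)_u=(\id\ox\theta)\alpha_u(x).
\]
Every equivariant ucp map into $N$ has this form, with $\theta$ its component at the trivial representation. A state $f$ on $B(H_u)$ gives the averaging operator $P_f:=(f\ox\id)\alpha_u$ on $D$, which for $D=A$ is \eqref{eq:avg}. Regarding $f$ as a finitely supported state on $N$, we have
\begin{equation}\label{eq:dual}
\theta(P_f(x))=f(\Theta_\theta(x)).
\end{equation}
Thus $f\mapsto P_f$ is affine and norm continuous, and extends to all normal states on $N$.

We need two further maps. For $Y\in B(H_u)\ox D$ put
\[
\cE_u(Y):=\sum_{i,j}(\rho_i\rho_j)^{1/2}\alpha_{\bar u}(Y_{ij})_{ij}\in D.
\]
This commutes with equivariant maps. When the action is the restriction of an adjoint action,
\begin{equation}\label{eq:E}
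\cE_u(Y)=\sum_{i,j,k}\rho_k\,u_{ki}Y_{ij}u_{kj}^*,\qquad\text{and so}\qquad
\cE_{u\ox v}=\cE_u\circ(\id\ox\cE_v).
\end{equation}
Secondly, in any algebra in which $\A$ is represented, we define the opposite adjoint action
\[
M^u(y):=\bar u(1\ox y)\bar u^*,\qquad
M^u_{ij}(y)=(\rho_i\rho_j)^{1/2}\sum_k\rho_k^{-1}u_{ik}^*\,y\,u_{jk}.
\]
Each $M^u$ is a $*$-homomorphism, and $M^{u\ox v}_{(i,i'),(j,j')}=M^v_{i'j'}\circ M^u_{ij}$.

\subsection{The GNS representation}

The orthogonality relations show that
\[
\zeta\longmapsto\sum_\beta d_\beta^{1/2}(\Tr\ox\id)\big((\zeta_\beta\rho_\beta^{1/2}\ox1)\beta\big),\qquad\zeta\in N_c,
\]
extends to a unitary from $L^2(N,\Tr)$ onto $\cH_h$. We identify the two spaces, and denote by $L(y)$ and $R(y)$ left and right multiplication by $y\in N$. Let $d$ be the central function $\beta\mapsto d_\beta$. For $\zeta,\theta\in N_c$ we define elements of $B(H_u)\ox N_c$ by
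\[
\zeta^{(u)}:=(1\ox d^{1/2})\,\alpha_u(d^{-1/2}\zeta),\qquad
\theta^{[u]}:=(1\ox d)\,\alpha_u(d^{-1}\theta).
\]
It is immediate that
\begin{equation}\label{eq:hat}
(y\zeta y')^{(u)}=\alpha_u(y)\zeta^{(u)}\alpha_u(y'),\qquad
\big(\zeta^{(u)}_{ij}\big)^{(v)}_{i'j'}=\zeta^{(u\ox v)}_{(i,i'),(j,j')},
\end{equation}
and that $(\theta^{[u]})^{1/2}=(\theta^{1/2})^{(u)}$ for $\theta\ge0$. The next lemma makes explicit that the GNS representation is the unitary implementation \cite{V} of the action on $N$.

\begin{lemma}\label{lem:gns}
For every representation $u$ the following hold.
\begin{enumerate}
\item $\zeta^{(u)}_{lk}=\rho_k^{1/2}u_{kl}^*\zeta$. In particular, $\zeta\mapsto\zeta^{(u)}$ extends boundedly to $\cH_h$.
\item $u^*(1\ox L(y))u=(\id\ox L)\alpha_u(y)$ and $M^u_{ij}(R(y))=R(\alpha_u(y)_{ji})$ for $y\in N$.
\item $\Tr(\theta^{[u]}Y)=\Tr(\theta\,\cE_u(Y))$ for positive $\theta\in N_c$ and $Y\in B(H_u)\ox N$.
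\end{enumerate}
\end{lemma}

\begin{proof}
For any representation $w$ and $T\in B(H_w)$, the inner product of $\zeta$ with $(\Tr\ox\id)((T\ox1)w)$ is $\Tr\big((d^{-1/2}\zeta)_w^*\,T\rho_w^{-1/2}\big)$. This is clear for irreducible $w$, and follows in general by decomposing $w$. Taking $w=u\ox\beta$ and $T=e_{lk}\ox\eta_\beta\rho_\beta^{1/2}$ we obtain
\[
\la\zeta,u_{kl}\eta\ra=\sum_\beta d_\beta^{1/2}\,\Tr\big((d^{-1/2}\zeta)_{u\ox\beta}^*(\rho_k^{-1/2}e_{lk}\ox\eta_\beta)\big)=\rho_k^{-1/2}\la\zeta^{(u)}_{lk},\eta\ra,
\]
which is the first claim. Combined with \eqref{eq:hat} it gives
\[
u_{kl}^*L(y)=\sum_jL(\alpha_u(y)_{lj})u_{kj}^*,\qquad
\bar u_{kl}R(y)=\sum_jR(\alpha_u(y)_{jk})\bar u_{jl},
\]
and the second claim follows from the unitarity of $u$ and $\bar u$. Finally, with $\zeta=\theta^{1/2}$,
\[
\Tr(\theta^{[u]}Y)=\la\zeta^{(u)},Y\zeta^{(u)}\ra=\sum_{i,j,k}\rho_k\la u_{ki}^*\zeta,L(Y_{ij})u_{kj}^*\zeta\ra=\la\zeta,L(\cE_u(Y))\zeta\ra
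\]
by \eqref{eq:E}.
\end{proof}

\subsection{Modular theory}

The Haar state satisfies $h(u_{ij}x)=\rho_i\rho_j\,h(xu_{ij})$, and its modular operator is given by $\Delta_hu_{ij}=\rho_i\rho_ju_{ij}$. We consider the two normalised quantum traces and their averaging operators,
\[
\psi_u^\pm:=d_u^{-1}\Tr(\rho_u^{\pm1}\,\cdot\,),\qquad P_u^\pm:=P_{\psi_u^\pm}.
\]
The first of these preserves the Haar state, since
\begin{equation}\label{eq:stat}
h(P_u^+(x))=d_u^{-1}\sum_{i,j}\rho_j\,h(u_{ij}^*xu_{ij})=d_u^{-1}\sum_{i,j}\rho_i^{-1}h(xu_{ij}u_{ij}^*)=h(x).
\end{equation}
The second corresponds to the weight used in \cite{KRS}. Let $\gamma$ be irreducible and let $p_\gamma$ be the projection of $\cH_h$ onto the span of its matrix coefficients. Computing the operator trace in the orthonormal basis $(d_\gamma\rho_i)^{1/2}\gamma_{ij}$ gives
\begin{equation}\label{eq:weight}
d_\gamma^{-2}\,\Tr(p_\gamma\Delta_h^{-1}x)=d_\gamma^{-1}\sum_{i,j}\rho_j^{-1}h(\gamma_{ij}^*x\gamma_{ij})=h(P_\gamma^-(x)).
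\end{equation}
For an adjoint action, $P_u^-$ is also an average of the opposite adjoint action:
\begin{equation}\label{eq:sym}
P_u^-(x)=d_u^{-1}\sum_{i,k}\rho_k^{-1}u_{ik}^*xu_{ik}=d_u^{-1}\sum_i\rho_i^{-1}M^u_{ii}(x).
\end{equation}

\section{The boundary and its central vectors}
\label{sec:bdry}

The following statement is all that we use about the Furstenberg boundary.

\begin{thm}[{\cite[Section 4]{KKSV}}]\label{thm:bdry}
There are a $\hG$-algebra $X=C(\partial_F\hG)$ and equivariant ucp maps $\iota\colon X\to N$ and $\phi\colon N\to X$ such that $\phi\iota=\id$, and such that the identity is the only equivariant ucp map $X\to X$.
\end{thm}

We record three standard consequences. First,
\begin{equation}\label{eq:rigid}
\phi\circ\Theta_\chi=\id_X\qquad\text{for every state $\chi$ on $X$.}
\end{equation}
Second, $\iota(X)$ lies in the multiplicative domain of $\phi$, because
\[
b^*b\le\phi(\iota(b)^*\iota(b))\le\phi(\iota(b^*b))=b^*b.
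\]
Third, an equivariant ucp map $B\colon D\to X$ extends to any $\hG$-algebra containing $D$. Indeed, $\iota B=\Theta_\theta$ for a state $\theta$, and if $\theta'$ is a state extending $\theta$ then $\phi\Theta_{\theta'}$ extends $B$.

We call an equivariant ucp map $A\to X$ a \emph{boundary map}. One example is $B_h:=\phi\circ\Theta_h$.

Let $\cC$ be the algebraic crossed product. This is the $*$-algebra generated by $\A$ and $X$ subject to $u^*(1\ox b)u=\alpha_u(b)$, and multiplication identifies $\A\ox X$ with $\cC$ as a vector space. It carries the dual coaction
\[
\hat\alpha\colon\cC\to\A\ox\cC,\qquad\hat\alpha(xb)=\sum x_{(1)}\ox x_{(2)}b,
\]
whose fixed point algebra is $X$. Let $Z$ be the centre of $X$ and let $\cR$ be the commutant of $X$ in $\cC$. Then $\cR\cap X=Z$.

A \emph{central vector} for a representation $v$ is a column $\xi\in H_v\ox X$ such that
\[
\alpha_v(b)\,\xi=\xi\,b\qquad\text{for all }b\in X.
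\]
The central vectors form a Hilbert $Z$-module $\cZ_v$ with inner product $\xi^*\eta$. For a group element $g$, this is the space of continuous functions supported in the fixed point set of $g$.

\begin{lemma}\label{lem:R}
The algebra $\cR$ is spanned by the entries of the columns $v\xi$ with $\xi\in\cZ_v$, and it is invariant under all the maps $M^u_{ij}$.
\end{lemma}

\begin{proof}
Write $y\in\cC$ uniquely as a finite sum $\sum_{\beta,i,j}\beta_{ij}c^\beta_{ji}$ with $c^\beta_{ji}\in X$. Comparing coefficients in $by=yb$ shows that $y\in\cR$ exactly when all columns of the matrices $c^\beta$ are central. For $\xi\in\cZ_v$ with $v$ arbitrary, $(1\ox b)v\xi=v\alpha_v(b)\xi=v\xi b$, so the entries of $v\xi$ lie in $\cR$. If $y\in\cR$, then $1\ox y$ commutes with $\bar u^*(1\ox b)\bar u=\alpha_{\bar u}(b)$, and so $M^u(y)$ commutes with $1\ox b$.
\end{proof}

The modules $\cZ_v$ have a modular operator of their own.

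\begin{lemma}\label{lem:Q}
There is a positive invertible adjointable operator $Q$ on $\cZ_v$ such that
\begin{equation}\label{eq:Q}
\cE_{u\ox v}\big((1\ox\xi)Y\big)=\cE_u\big(Y(1\ox Q\xi)\big)
\end{equation}
for all $u$, all $\xi\in\cZ_v$ and all $Y\in B(H_u\ox H_v,H_u)\ox X$.
\end{lemma}

\begin{proof}
Let $y=v\xi$ and define
\[
(Q\xi)_j:=\cE_v(\xi e_j^*)=\sum_k\rho_k\,y_kv_{kj}^*\in X.
\]
The $y_k$ commute with $X$. Hence $\alpha_v(b)v^*=v^*(1\ox b)$ shows that $Q\xi$ is central, and \eqref{eq:E} gives $\cE_v(\xi Y)=Y\,Q\xi$ for every row $Y$ over $X$. Applying this entrywise and using \eqref{eq:E} again yields \eqref{eq:Q}. In particular $\eta^*Q\xi=\cE_v(\xi\eta^*)$, so $Q$ is self-adjoint and positive.

By \eqref{eq:conj} we have $y_l=\sum_j\rho_j^{-1}(Q\xi)_jv_{lj}$. Moving $v$ to the left and cancelling it gives
\[
\xi_k=\sum_j\rho_j^{-1}\alpha_v((Q\xi)_j)_{kj}.
\]
So $Q$ is bounded below, and a positive operator that is bounded below is invertible.
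\end{proof}

\section{Some asymptotic estimates}
\label{sec:est}

The first estimate selects the Peter-Weyl blocks along which the residue will be taken. It is a martingale argument of the kind used for Poisson boundaries in \cite{I,NY}. Because the weight is $\psi^-$, the bound is uniform over $\hG$. For $x\in\A$ put
\[
D_\gamma(x):=\alpha_\gamma(\Theta_h(x))-\Theta_h(x)_\gamma\ox1\in B(H_\gamma)\ox N.
\]

\begin{lemma}\label{lem:conc}
There is a net $(\gamma_\nu)$ of irreducible representations such that, for all $x\in\A$,
\[
\big\|(\psi^-_{\gamma_\nu}\ox\id)\big(D_{\gamma_\nu}(x)D_{\gamma_\nu}(x)^*\big)\big\|\to0.
\]
\end{lemma}

\begin{proof}
Any finite subset of $\A$ lies in the span of the entries of a single representation $v$. So, given $v$ and $\epsilon>0$, it suffices to find an irreducible $\gamma$ with
\begin{equation}\label{eq:goal}
\sum_{a,b}(\psi^-_\gamma\ox\id)\big(D_\gamma(v_{ab})D_\gamma(v_{ab})^*\big)\le\epsilon.
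\end{equation}

Applying $h\ox\id$ to the coproduct of the entries of $u^*(1\ox x)u$ gives
\[
\Theta_h(x)_u\ox1=u^*\Big(\sum\Theta_h(x_{(1)})_u\ox x_{(2)}\Big)u.
\]
For $x=v_{ab}^*$ this says that
\[
t^a_u:=\sum_be_b\ox\Theta_h(v_{ab}^*)_u\colon H_u\to H_v\ox H_u
\]
is an intertwiner from $u$ to $v\ox u$. By \eqref{eq:stat} we also have $(\id\ox\psi^+_\beta)(t^a_{\gamma\ox\beta})=t^a_\gamma$. Put
\[
g(u):=\sum_a\psi_u^-\big((t^a_u)^*t^a_u\big)\le\dim H_v.
\]
This is a convex combination of the values of $g$ on the irreducible summands of $u$. Hence there is an irreducible $\gamma$ with $g(u)\le g(\gamma)+\epsilon$ for all $u$.

Let $\beta$ be irreducible and let $T$ be an endomorphism of $\gamma\ox\beta$. Then $\gamma_{13}^*T\gamma_{13}=\beta_{23}T\beta_{23}^*$. Applying $\psi_\gamma^-$ to the first leg and using \eqref{eq:conj}, we see that $(\psi_\gamma^-\ox\id)(T)$ commutes with $\beta$. It is therefore a scalar, and can be computed using any state on $B(H_\beta)$.

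The $\beta$-component of the left hand side of \eqref{eq:goal} is $(\psi_\gamma^-\ox\id)(T)$ for
\[
T=\sum_a(t^a_{\gamma\ox\beta}-t^a_\gamma\ox1)^*(t^a_{\gamma\ox\beta}-t^a_\gamma\ox1).
\]
Computing it with $\psi_\beta^+$ we get
\[
\sum_a(\psi_\gamma^-\ox\psi_\beta^+)\big((t^a_{\gamma\ox\beta})^*t^a_{\gamma\ox\beta}\big)-g(\gamma).
\]
In the first term we may replace $\psi_\beta^+$ by $\psi_\beta^-$, by the same scalar property. The result is $g(\gamma\ox\beta)-g(\gamma)\le\epsilon$.
\end{proof}

The next lemma passes from $L^1$ to $L^2$. We use Raynaud's theorem \cite{R}, see also \cite[Section 3]{AH}. For a von Neumann algebra $\cM_0$ and an ultrafilter $\cU$, the ultrapower of $L^1(\cM_0)$ is the predual of a von Neumann algebra $\cM$, and the ultrapower of $L^2(\cM_0)$ is a standard form of $\cM$. The conjugation $J$, the positive cone, the square root map and the actions of $\cM_0\subset\cM$ are all given componentwise.

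\begin{lemma}\label{lem:mod}
Let $\cM_0=B(H)\ox N$ with $H$ finite-dimensional, and let $(c_n)$ be a bounded net of positive elements of $L^1(\cM_0)$. Let $Q$ be a positive invertible operator on a Hilbert $C^*$-module $\cZ$, and let $\xi\mapsto x_\xi$ be a bounded linear map $\cZ\to\cM_0$. If
\[
\lim_\cU\|c_nx_\xi-x_{Q\xi}c_n\|_1=0\quad\text{for all }\xi,
\]
then $\lim_\cU\|c_n^{1/2}x_\xi-x_{Q^{1/2}\xi}\,c_n^{1/2}\|_2=0$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $\omega$ be the normal functional $(c_n)$ on $\cM$, let $s$ be its support, and let $\Omega=(c_n^{1/2})$. The hypothesis says that
\[
\omega(x_\xi y)=\omega(y\,x_{Q\xi})\qquad\text{for all }y\in\cM.
\]
Replacing $y$ by $(1-s)y$ gives $sx_\xi(1-s)=0$, and replacing it by $y(1-s)$ gives $(1-s)x_{Q\xi}s=0$. As $Q$ is onto, $s$ commutes with every $x_\xi$. So we may pass to $s\cM s$, and assume that $\Omega$ is cyclic and separating, with modular operator $\Delta_\omega$.

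For all $y$ we have
\[
\la x_\xi^*\Omega,y^*\Omega\ra=\omega(x_\xi y^*)=\la y\Omega,x_{Q\xi}\Omega\ra.
\]
Therefore $x_\xi\Omega$ is in the domain of $\Delta_\omega$, and $\Delta_\omega x_\xi\Omega=x_{Q\xi}\Omega$. Iterating, $\|\Delta_\omega^kx_\xi\Omega\|=O(\|Q\|^k)$, so $x_\xi\Omega$ lies in the spectral subspace of $\Delta_\omega$ for $[0,\|Q\|]$. Approximating the square root by polynomials on this interval, we find
\[
x_{Q^{1/2}\xi}\,\Omega=\Delta_\omega^{1/2}x_\xi\Omega=Jx_\xi^*\Omega=\Omega\,x_\xi.\qedhere
\]
\end{proof}

We now produce a net to which this applies. The method is Day's convexity argument, as in Tomatsu's proof \cite{T} that amenable discrete quantum groups have coamenable duals. We apply $\iota$ to columns entrywise.

\begin{lemma}\label{lem:day}
Let $\chi$ be a state on $X$. There is a net of positive elements $\theta_n\in N_c$ of trace one such that $\Tr(\theta_n\,\cdot\,)\to\chi\phi$ in the weak$^*$ topology, and
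\[
\big\|\theta_n^{[u\ox v]}(1\ox\iota(\xi))-(1\ox\iota(Q\xi))\,\theta_n^{[u]}\big\|_1\to0
\]
for all $u,v$ and $\xi\in\cZ_v$.
\end{lemma}

\begin{proof}
Start with any net of such densities converging weak$^*$ to $\chi\phi$. The expression inside the norm is linear in $\theta_n$. By Lemma \ref{lem:gns}, its trace pairing with $Y\in B(H_u\ox H_v,H_u)\ox N$ is $\Tr(\theta_nw)$, where
\[
w=\cE_{u\ox v}\big((1\ox\iota(\xi))Y\big)-\cE_u\big(Y(1\ox\iota(Q\xi))\big).
\]
The map $\phi$ is equivariant and has $\iota(X)$ in its multiplicative domain, so $\phi(w)=0$ by \eqref{eq:Q}. Thus the expression tends to zero weakly in $L^1$. By Mazur's theorem, suitable convex combinations make any finite number of these expressions small in norm while staying in a given weak$^*$ neighbourhood of $\chi\phi$.
\end{proof}

\section{An analogue of a quasi-regular representation}
\label{sec:rep}

For a group, the stabiliser of a boundary point is amenable. The associated quasi-regular representation is therefore weakly contained in the regular one, and in it a group element acts trivially over its fixed point set. The following proposition is the quantum version of this fact: the relative commutant $\cR$ acts through a second copy of the boundary.

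\begin{prop}\label{prop:rep}
There are a unital $*$-representation $\pi$ of $\cC$ on a nonzero Hilbert space $\cH$, and a unital $*$-antirepresentation $r$ of $X$ on $\cH$, with the following properties:
\begin{enumerate}
\item The restriction of $\pi$ to $\A$ extends to $A$.
\item $M^u_{ij}(r(b))=r(\alpha_u(b)_{ji})$ for all $u$ and $b\in X$.
\item $\pi(\cR)\subset r(X)$.
\item Both $r$ and the restriction of $\pi$ to $X$ are injective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\theta_n)$ be as in Lemma \ref{lem:day}, and let $\cU$ be an ultrafilter containing the tails of this net. The ultrapower $\cH_h^\cU$ is a representation of $A$ and a bimodule over $N$. Lemma \ref{lem:gns}(1), (2) and Equation \eqref{eq:hat} continue to hold on it. Let $\Omega=(\theta_n^{1/2})$, a unit vector.

Let $\cD\subset N$ be the multiplicative domain of $\phi$, and let $\cI$ be the kernel of the $*$-homomorphism $\phi\colon\cD\to X$. Explicitly,
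\[
\cI=\{y\in N\mid\phi(y^*y)=\phi(yy^*)=0\}.
\]
By equivariance of $\phi$, the entries of $\alpha_u(y)$ lie in $\cI$ whenever $y$ does. Put
\[
\cH_0:=\{\zeta\in\cH_h^\cU\mid y\zeta=\zeta y=0\text{ for all }y\in\cI\}.
\]
This closed subspace contains $\Omega$, and it is a bimodule over $\cD/\cI=X$, with $b\in X$ acting as $\iota(b)$. It is invariant under $\A$ by Lemma \ref{lem:gns}(2). The same lemma shows that $\A$ and the left action of $X$ define a representation of $\cC$ on $\cH_0$, and that the right action satisfies property 2.

Next let $\cH_1$ be the closed subspace of those $\zeta\in\cH_0$ for which
\begin{equation}\label{eq:good}
\zeta^{(v)}\xi=(Q^{1/2}\xi)\,\zeta\qquad\text{for all $v$ and all $\xi\in\cZ_v$.}
\end{equation}
It is an $X$-subbimodule. Indeed, for $b,c\in X$, Equation \eqref{eq:hat} and the centrality of $\xi$ and $Q^{1/2}\xi$ give
\[
(b\zeta c)^{(v)}\xi=\alpha_v(b)\zeta^{(v)}\xi c=\alpha_v(b)(Q^{1/2}\xi)\zeta c=(Q^{1/2}\xi)\,b\zeta c.
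\]

We claim that $\A\Omega\subset\cH_1$. Apply Lemma \ref{lem:mod} with $H=(H_u\ox H_v)\oplus H_u$ and
\[
c_n=\begin{pmatrix}\theta_n^{[u\ox v]}&0\\0&\theta_n^{[u]}\end{pmatrix},\qquad
x_\xi=\begin{pmatrix}0&1\ox\iota(\xi)\\0&0\end{pmatrix}.
\]
The traces of the $c_n$ are bounded by Lemma \ref{lem:gns}(3), and the hypothesis is Lemma \ref{lem:day}. We obtain
\[
\Omega^{(u\ox v)}(1\ox\xi)=(1\ox Q^{1/2}\xi)\,\Omega^{(u)}.
\]
By \eqref{eq:hat}, this says that every entry of $\Omega^{(u)}$ satisfies \eqref{eq:good}. As $u$ varies these entries span $\A\Omega$, which proves the claim.

Now let $\cH\subset\cH_1$ be the closed $X$-subbimodule generated by $\A\Omega$. It is invariant under $\A$, again by Lemma \ref{lem:gns}(2). We take $\pi$ to be the representation of $\cC$ on $\cH$, and $r$ to be the right action. Properties 1 and 2 are clear.

For $\zeta\in\cH$, Equation \eqref{eq:good} and Lemma \ref{lem:gns}(1) give
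\[
\pi((Q^{1/2}\xi)_l)\zeta=\sum_j\rho_j^{1/2}\,r(\xi_j)\pi(v_{jl}^*)\zeta.
\]
Multiplying by $\pi(v_{kl})$ and summing over $l$, we find
\[
\pi\big((v\,Q^{1/2}\xi)_k\big)=\sum_j\rho_j^{1/2}M^{\bar v}_{kj}(r(\xi_j))\in r(X).
\]
Since $Q^{1/2}$ is onto, property 3 follows from Lemma \ref{lem:R}.

Finally, let $\omega$ be a state on $B(\cH)$. If $r(b)=0$, then $\Theta_{\omega\circ r}(b)=0$ by property 2, so $b=0$ by \eqref{eq:rigid}. The argument for $\pi$ is the same.
\end{proof}

We fix $\pi$ and $r$, and obtain a unital $*$-antihomomorphism
\[
e:=r^{-1}\circ\pi\colon\cR\to X,
\]
which is injective on $Z$.

\section{The residue state and Powers averaging}
\label{sec:res}

Fix a net $(\gamma_\nu)$ as in Lemma \ref{lem:conc}. Limits over $\nu$ are taken along a fixed ultrafilter containing its tails. Let $m:=\lim_\nu\psi^-_{\gamma_\nu}$, a state on $N$. In view of \eqref{eq:weight}, we define the \emph{residue state} on $A$ by
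\[
\tau(x):=\lim_\nu\ d_{\gamma_\nu}^{-2}\,\Tr(p_{\gamma_\nu}\Delta_h^{-1}x)=\lim_\nu h(P^-_{\gamma_\nu}(x)).
\]

We extend it to the crossed product as follows. Fix a state $\chi$ on $X$ and put
\[
\omega_0(xb):=h(x)\chi(b),\qquad x\in\A,\ b\in X.
\]
The map $xb\mapsto h(x)b$ is $X$-bimodular by invariance of $h$, so $\omega_0$ is a state on $\cC$. Its GNS representation is by bounded operators, because $X$ is a $C^*$-algebra and the matrices $u$ are unitary. Moreover $(\id\ox\omega_0)\hat\alpha=\omega_0(\cdot)1$. The next result shows that the limit is supported on the boundary. It holds for every $G$.

\begin{prop}\label{prop:res}
Let $\omega_\infty:=\lim_\nu\omega_0\circ P^-_{\gamma_\nu}$ and $\chi_\infty:=\lim_\nu\chi\circ P^-_{\gamma_\nu}$. Then
\[
\omega_\infty(xb)=\chi_\infty(B_h(x)\,b)\qquad\text{for all }x\in\A,\ b\in X.
\]
In particular, $\tau=\chi_\infty\circ B_h$.
\end{prop}

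\begin{proof}
From the definitions and the equivariance of $\phi$,
\begin{align*}
\omega_0(P_\gamma^-(xb))&=(\psi_\gamma^-\ox\chi)\big((\Theta_h(x)_\gamma\ox1)\,\alpha_\gamma(b)\big),\\
\chi(P_\gamma^-(B_h(x)b))&=(\psi_\gamma^-\ox\chi)\big((\id\ox\phi)(\alpha_\gamma(\Theta_h(x)))\,\alpha_\gamma(b)\big).
\end{align*}
By the Cauchy-Schwarz and Kadison-Schwarz inequalities, the difference has absolute value at most
\[
\|b\|\ (\psi_\gamma^-\ox\chi\phi)\big(D_\gamma(x)D_\gamma(x)^*\big)^{1/2}.
\]
This tends to zero by Lemma \ref{lem:conc}.
\end{proof}

Simplicity enters only through the following lemma.

\begin{lemma}\label{lem:ext}
Suppose that $A$ is simple and let $B$ be a boundary map. There is an equivariant ucp map $\Phi\colon B(\cH)\to X$ such that $E:=\Phi\circ\pi$ is $X$-bimodular and satisfies $E(xb)=B(x)b$. Moreover $E(\cR)\subset Z$.
\end{lemma}

\begin{proof}
The representation $\pi$ is injective on $A$, so $B\circ\pi^{-1}$ is defined on $\pi(A)$. Extend it to an equivariant ucp map $\Phi$ on $B(\cH)$. By Theorem \ref{thm:bdry}, $\Phi\pi$ is the identity on $X$. Hence $\pi(X)$ lies in the multiplicative domain of $\Phi$, and the remaining claims follow.
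\end{proof}

For $y\in\cR$ we define $\Pi(y)\in N$ by
\[
(\Pi(y)_u)_{ij}:=\omega_0(M^u_{ji}(y)).
\]
This formula is compatible with direct sums and with changes of eigenbasis, so it holds consistently for all $u$. The norm of $\Pi(y)_u$ is bounded by the norm of $y$ in the GNS representation of $\omega_0$. We also introduce the ucp map $\phi':=\phi\circ\Theta_m\colon N\to X$.

\begin{lemma}\label{lem:Pi}
If $A$ is simple, then $\phi'(\Pi(y))=e(y)$ for all $y\in\cR$. In particular $\phi'\circ\Pi$ is a $*$-antihomomorphism.
\end{lemma}

\begin{proof}
By the composition rule for $M$ and by \eqref{eq:sym}, the $(i,j)$ entry of $\Theta_m(\Pi(y))_u$ is
\[
\lim_\nu\big((\id\ox\psi^-_{\gamma_\nu})(\Pi(y)_{u\ox\gamma_\nu})\big)_{ij}
=\lim_\nu\omega_0\big(P^-_{\gamma_\nu}(M^u_{ji}(y))\big)=\omega_\infty(M^u_{ji}(y)).
\]
Proposition \ref{prop:res} and Lemma \ref{lem:ext}, applied to $B_h$, show that $\omega_\infty=\omega\circ\pi$ for a state $\omega$ on $B(\cH)$. By Proposition \ref{prop:rep},
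\[
\pi(M^u_{ji}(y))=M^u_{ji}(r(e(y)))=r(\alpha_u(e(y))_{ij}).
\]
Hence $\Theta_m(\Pi(y))=\Theta_{\omega\circ r}(e(y))$. Now apply $\phi$ and use \eqref{eq:rigid}.
\end{proof}

The multiplicativity just obtained forces a certain variance to vanish at infinity. We use this to compare boundary maps.

\begin{thm}\label{thm:unique}
If $A$ is simple, then $B_h$ is the only boundary map.
\end{thm}

\begin{proof}
Let $B_1,B_2$ be boundary maps, and let $E_1,E_2$ be their extensions from Lemma \ref{lem:ext}. Fix $v$ and $\xi\in\cZ_v$, and put
\[
y=v\xi,\qquad z=\sum_ay_a^*y_a=\xi^*\xi\in Z.
\]
We first show that $E_1(y_a)=E_2(y_a)$ for every $a$.

Let $u$ be irreducible. Consider the matrix $\mathbf M$ over $\cR$ with entries $\mathbf M_{(i,a),j}=M^u_{ij}(y_a)$. It satisfies
\begin{equation}\label{eq:cov}
\hat\alpha(\mathbf M_{(i,a),j})=\sum_{i',a',j'}\bar u_{ii'}v_{aa'}\bar u_{jj'}^*\ox\mathbf M_{(i',a'),j'}.
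\end{equation}
Applying $\id\ox\omega_0$ shows that the scalar matrix $\mathbf n:=\omega_0(\mathbf M)$ is an intertwiner from $\bar u$ to $\bar u\ox v$. Thus $\mathbf n^*\mathbf n$ is a scalar. It is the transpose of $\sum_a\Pi(y_a)_u\Pi(y_a)_u^*$, so the latter is the same scalar. The case of trivial $v$ shows in addition that $\Pi$ maps $Z$ into the centre of $N$. By \eqref{eq:sym} we then have
\begin{equation}\label{eq:centre}
\Pi(z')_u=\chi(P_u^-(z'))\,1\qquad\text{for all }z'\in Z.
\end{equation}

Since $\mathbf n$ is an intertwiner, $\mathbf D:=\mathbf M-\mathbf n$ also satisfies \eqref{eq:cov}. Define
\[
z_u:=d_u^{-1}\sum_j\rho_j^{-1}(\mathbf D^*\mathbf D)_{jj}\in\cR.
\]
The unitarity of $u$ gives $\sum_j\rho_j^{-1}\bar u_{jk}\bar u_{jl}^*=\delta_{kl}\rho_k^{-1}$. So $z_u$ is fixed by $\hat\alpha$, and hence lies in $\cR\cap X=Z$. As $\mathbf M^*\mathbf M=M^u(z)$, we get
\[
\chi(z_u)=\omega_0(z_u)=\chi(P_u^-(z))-\mathbf n^*\mathbf n.
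\]
In other words, the nonnegative function $u\mapsto\chi(z_u)$ is the central element
\[
g:=\Pi(z)-\sum_a\Pi(y_a)\Pi(y_a)^*\in N.
\]
By Lemma \ref{lem:Pi} and the Kadison-Schwarz inequality,
\begin{equation}\label{eq:var}
0\le\phi'(g)\le e(z)-\sum_ae(y_a)e(y_a)^*=0.
\end{equation}

For $k=1,2$ consider the state $\omega_k:=\chi\circ E_k$ on $\cC$. It agrees with $\chi$ on $X$, so $\omega_k(z_u)=g_u$. By \eqref{eq:sym} and the Cauchy-Schwarz inequality,
\[
\big|\omega_k(P_u^-(y_a))-\omega_0(P_u^-(y_a))\big|^2
=\Big|d_u^{-1}\sum_j\rho_j^{-1}\omega_k(\mathbf D_{(j,a),j})\Big|^2\le\omega_k(z_u)=g_u.
\]
On the other hand $E_k$ is equivariant, so $\omega_k(P_u^-(y_a))=\chi(P_u^-(E_k(y_a)))$. For the element $z':=E_1(y_a)-E_2(y_a)$ of $Z$ we deduce from \eqref{eq:centre} that
\[
\Pi(z')\Pi(z')^*\le4g.
\]
Applying $\phi'$ and using \eqref{eq:var} gives $e(z')e(z')^*=0$. As $e$ is injective on $Z$, we conclude that $z'=0$.

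Now put $T:=(\id\ox B_1)(v)-(\id\ox B_2)(v)\in B(H_v)\ox X$. We have just shown that $T\xi=0$ for all $\xi\in\cZ_v$. Applying $E_1-E_2$ to the relation $(1\ox b)v=v\alpha_v(b)$ gives $(1\ox b)T=T\alpha_v(b)$. So the columns of $T^*$ are central vectors, and therefore $TT^*=0$. Since $v$ was arbitrary, $B_1=B_2$.
\end{proof}

We can now prove the main result. Recall that $K(a)$ is the norm closure of the set of averages $P_f(a)$, where $f$ runs through the finitely supported states on $N$.

\begin{thm}\label{thm:main}
For any compact quantum group $G$ the following are equivalent:
\begin{enumerate}
\item The reduced $C^*$-algebra $A$ is simple.
\item There is exactly one boundary map $A\to C(\partial_F\hG)$, and it is faithful.
\item For every $a\in A$ the set $K(a)$ contains a scalar, and it contains a nonzero scalar if $a$ is positive and nonzero.
\end{enumerate}
If these conditions hold, there is a net $(f_i)$ of finitely supported states on $N$ such that
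\[
\|P_{f_i}(a)-\tau(a)1\|\to0\qquad\text{for all }a\in A,
\]
where $\tau$ is the residue state. If $G$ is of Kac type, then the conditions are equivalent to the Powers averaging property: $h(a)1\in K(a)$ for all $a\in A$.
\end{thm}

\begin{proof}
$1\Rightarrow2$. Uniqueness is Theorem \ref{thm:unique}. The set of $a$ with $B_h(a^*a)=0$ is a proper closed left ideal. It is also a right ideal, because
\[
\sum_iB_h(u_{ij}^*a^*au_{ij})=\alpha_u(B_h(a^*a))_{jj}.
\]
Hence it is zero.

$2\Rightarrow3$. Let $\chi'$ be any state on $X$, and choose finitely supported states $f_i$ converging weak$^*$ to $\chi'\phi$. For every state $\theta$ on $A$, the map $\phi\Theta_\theta$ is a boundary map, and so equals $B_h$. By \eqref{eq:dual},
\[
\theta(P_{f_i}(a))=f_i(\Theta_\theta(a))\to\chi'(B_h(a)).
\]
Thus $P_{f_i}(a)\to\chi'(B_h(a))1$ weakly, for all $a$. By Mazur's theorem, applied to finitely many elements $a$ at a time, a net of convex combinations of the $f_i$ gives convergence in norm for all $a$. If $a$ is positive and nonzero then $B_h(a)\ne0$, so $\chi'$ can be chosen with $\chi'(B_h(a))>0$. The choice $\chi'=\chi_\infty$ gives the statement about $\tau$, by Proposition \ref{prop:res}.

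$3\Rightarrow1$. A nonzero closed ideal contains a nonzero positive element $a$. It then contains $K(a)$, and so a nonzero scalar.

If $G$ is of Kac type then $P_u^-=P_u^+$, so $\tau=h$ by \eqref{eq:stat}. Hence simplicity implies the Powers averaging property. Conversely, that property implies condition 3, because $h$ is faithful on $A$.
\end{proof}

In the separable case a single averaging operator suffices. For groups this is due to Hartman and Kalantar \cite{HK}, whose idea we adapt.

\begin{corl}
Suppose that $A$ is separable. Then $A$ is simple if and only if there are a normal state $f$ on $N$ and a faithful state $\theta$ on $A$ such that
\[
\|P_f^n(a)-\theta(a)1\|\to0\qquad\text{for all }a\in A.
\]
If $G$ is of Kac type, then $\theta=h$.
\end{corl}

\begin{proof}
The condition implies simplicity as in Theorem \ref{thm:main}. Conversely, let $A$ be simple. For $a\in A$ and $\epsilon>0$, let $S(a,\epsilon)$ be the set of normal states $f$ for which some $P_f^n(a)$ has distance less than $\epsilon$ from $\bC1$. This set is open in the complete metric space of normal states.

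It is also dense. Given $f_0$ and $0<t<1$, choose $n$ with $(1-t)^n\|a\|<\epsilon/2$. By Theorem \ref{thm:main} there is $f_1$ such that $P_{f_1}P_{f_0}^k(a)$ is within $\epsilon/2$ of a scalar for all $k<n$. For $f=(1-t)f_0+tf_1$ we have
\[
P_f^n(a)=(1-t)^nP_{f_0}^n(a)+\sum_{k=0}^{n-1}t(1-t)^k\,P_f^{n-1-k}P_{f_1}P_{f_0}^k(a),
\]
and so $f\in S(a,\epsilon)$.

There are only countably many irreducible representations, so the faithful normal states form a dense $G_\delta$ set. By Baire's theorem there is a faithful $f$ lying in $S(a,1/k)$ for all $k$ and all $a$ in a countable dense subset of $A$. As $P_f$ is a unital contraction, $P_f^n(a)$ converges to a scalar $\theta(a)1$ for every $a\in A$. The state $\theta$ satisfies $\theta P_f=\theta$.

If $\theta(a^*a)=0$, then $\Theta_\theta(a^*a)=0$ by \eqref{eq:dual} and the faithfulness of $f$. So these elements $a$ form a two-sided ideal, which must be zero. In the Kac case $hP_f=h$, and hence $\theta=h$.
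\end{proof}

\end{document}
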